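\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defnt}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\EE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{Genetic drift turns runaway adaptation\\ into a unique travelling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider the Fleming--Viot diffusion that describes the distribution of fitness in an asexual population, when mutations move the fitness as a L\'evy process. Without genetic drift, beneficial mutations make the solutions accelerate or blow up. We prove that any amount of drift produces a unique random travelling wave, and we identify the exact conditions on the law of beneficial effects. The process exists if and only if this law has a first moment. Seen from its mean, it then converges exponentially fast in total variation, uniformly over the initial condition. The speed of the wave is finite if and only if the law has a second moment. Its displacement has finite variance if and only if the law has a third moment, and it then obeys an invariance principle with a positive diffusion constant. The proof adapts the method that Mariani, Pardoux and Velleret introduced for Muller's ratchet.

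\section{Introduction}

\subsection{General presentation}
In a large asexual population, a beneficial mutation seldom spreads alone. Others appear while it is still rare, and no recombination brings them together. The usual picture of this competition is a fitness wave: the distribution of fitness keeps a statistically stable shape, while its mean increases at a constant speed, the rate of adaptation. This picture cannot come from the deterministic equation of mutation and selection. In that equation arbitrarily small fractions of very fit individuals grow unhindered, and the mean accelerates or explodes. Since the work of Tsimring, Levine and Kessler \cite{TLK96}, it has been understood that the wave must owe its existence to the random loss of these small subpopulations. A large literature takes a steady wave as its starting point and estimates its speed, see for instance \cite{DF07, Ha11, GR12, Fi13, NH13}.

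We address the underlying question for the diffusion model of this theory. \emph{Does genetic drift by itself produce a travelling wave, is this wave unique, and for which distributions of mutational effects is its speed finite?} Theorems \ref{th:ex} to \ref{th:clt} answer it at every strength of selection and of drift, with necessary and sufficient conditions on the beneficial effects.

The rigorous results that we know of concern other situations. Without selection, the population wanders as a coherent group \cite{DH82}, and Champagnat and Hass \cite{CH23} proved exponential ergodicity of the centred process for Brownian mutation. Unbounded selection was treated in \cite{ES00} when the type of a mutant does not depend on its parent, in which case nothing travels. For Muller's ratchet, where the fitness is bounded above, the diffusion is constructed in \cite{PSW12, AP13} and its quasi-stationary regime is obtained in \cite{MPV}. With effects $\pm1$, the Moran model seen from its mean is ergodic \cite{YEC10}, and the diffusion is studied in \cite{YE08} by an expansion around neutrality. We are not aware of an earlier proof that the diffusion has a travelling wave when mutation is Brownian, nor even that it exists when the beneficial effects have no exponential moment.

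Our method comes from Mariani, Pardoux and Velleret \cite{MPV}. To obtain estimates in total variation for an infinite dimensional diffusion, they saturate the fitness beyond some level. The classes beyond that level then form a single block, and the Girsanov density that undoes the saturation is governed by the overshoot of the population above the level. They show that selection brings the moments down from any initial condition, and that the extinction of the block erases the memory of this condition. We follow the same scheme.

The new difficulty is that the tail to be controlled is now the favoured one. In the ratchet selection removes the tail, whereas here it amplifies it, and for heavy tailed effects the deterministic equation offers no bound at all. Two estimates deal with this. First, once the fitness is saturated, resampling outweighs selection in the tail, and the leading edge is dominated by a subordinator (Proposition \ref{pr:edge}). Secondly, a lead of size $L$ over the mean destroys itself: within a time $L^{-1/4}$, the leaders have either disappeared or pulled the mean up to them (Lemma \ref{lem:half}).

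The model is defined in Subsection \ref{sec:model}. Section \ref{sec:res} contains the results and the classical facts that we use, and Section \ref{sec:out} discusses them. The remaining sections contain the proofs, in the order of the statements.

\subsection{The mathematical model of a fitness wave}\label{sec:model}

\subsubsection{The deterministic equation as a guideline}
An individual of type $x\in\R$ has growth rate $\alpha x$, where $\alpha>0$. Along a lineage, the type moves as a L\'evy process $Y$ with generator
\[
A\phi(x)=b_0\phi'(x)+\frac{\sigma^2}{2}\phi''(x)+\int\big(\phi(x+y)-\phi(x)-y\mathbf 1_{|y|\le1}\phi'(x)\big)\,\mu(\dd y).
\]
Thus $\mu(\dd y)$ is the rate of mutations of effect $y$, and $\sigma^2$ accounts for frequent mutations of small effect. We assume throughout that
\[
\sigma^2+\mu(\R)>0,\qquad \int_{y<-1}|y|\,\mu(\dd y)<\infty .
\]
The results are expressed in terms of the moments of the beneficial effects,
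\[
I_k:=\int_{y>1}y^k\,\mu(\dd y),\qquad k=1,2,3.
\]
When $I_1<\infty$, we denote by $b:=\EE Y_1$ the mean effect of mutations per unit of time.

In an infinite population, the density of types solves $\partial_tu=A^*u+\alpha(x-m_t)u$, where $m_t$ is its mean. Starting from $\delta_0$, the Feynman--Kac formula gives $m_t=\alpha^{-1}\log\EE e^{\alpha tY_1}$. The mean therefore grows quadratically for Brownian mutation (see \cite{AC14}). It explodes in finite time for exponentially distributed effects, and at once if the effects have a polynomial tail.

\subsubsection{The diffusion with genetic drift}
Let $\cP_1$ be the set of probability measures on $\R$ with a first moment, endowed with the Wasserstein distance $W_1$. For $\nu\in\cP_1$ we write $\nu(\phi)=\int\phi\,\dd\nu$, and $x$ also stands for the identity function. The variance and covariance of functions under $X_t$ are denoted by $\Var_t$ and $\Cov_t$. Let $N>0$ be the effective population size.

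\begin{defnt}\label{def:sol}
A solution started from $\nu\in\cP_1$ is a continuous $\cP_1$-valued process $X$ with $X_0=\nu$ such that, for every $\phi\in C^2_b(\R)$,
\begin{equation}\label{eq:MP}
M_t(\phi):=X_t(\phi)-\nu(\phi)-\int_0^t\big[X_r(A\phi)+\alpha\Cov_r(x,\phi)\big]\dd r
\end{equation}
is a local martingale with quadratic variation $N^{-1}\int_0^t\Var_r(\phi)\,\dd r$.
\end{defnt}

This is the Fleming--Viot process with linear selection. Muller's ratchet corresponds to a Poisson process $-Y$.

\subsubsection{Notations}
For $\nu\in\cP_1$, let $m(\nu)$ be its mean, $V(\nu)\in[0,\infty]$ its variance, and $\bar\nu$ its translate with mean zero. We write $m_t=m(X_t)$ and $V_t=V(X_t)$. The overshoots above a fixed level and above the mean are
\[
G_a(t):=X_t\big((x-a)^+\big),\qquad \Gamma_L(\nu):=\nu\big((x-m(\nu)-L)^+\big).
\]
We set $\tau_R:=\inf\{t: X_t(|x|)\ge R\}$. The total variation distance is $\|P-P'\|:=\sup_B|P(B)-P'(B)|$.

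\section{Travelling wave results}\label{sec:res}

\subsection{Existence of the process}
\begin{theo}\label{th:ex}
If $I_1<\infty$, there is a unique law $\PP_\nu$ of solution for each $\nu\in\cP_1$, and these laws form a strong Markov family. On every bounded time interval, $\PP_\nu$ is equivalent to the law $\QQ_\nu$ obtained for $\alpha=0$. If $I_1=\infty$, there is no solution, whatever the initial condition.
\end{theo}

In the rest of this section we assume that $I_1<\infty$.

\subsection{Exponential convergence to the wave}
The dynamics commutes with translations, so the centred process $\bar X$ is Markov. We denote its transition kernel by $\bar P_t$.

\begin{theo}\label{th:erg}
The process $\bar X$ has a unique invariant probability measure $\pi$. There exist $C,\gamma>0$ such that, for every centred $\nu\in\cP_1$ and every $t\ge0$,
\[
\|\bar P_t(\nu,\cdot)-\pi\|\le Ce^{-\gamma t}.
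\]
\end{theo}

\begin{rem}
The constants do not depend on $\nu$. A population that starts with a fat tail of very fit individuals thus forgets it as quickly as any other. In the deterministic equation, this tail dictates the whole evolution \cite{AC14}.
\end{rem}

\subsection{The speed of the wave}
\begin{theo}\label{th:speed}
For every $\nu\in\cP_1$, $\PP_\nu$-almost surely,
\[
\lim_{t\to\infty}\frac{m_t}{t}=v:=b+\alpha\,\pi(V)\in(b,\infty].
\]
The speed $v$ is finite if and only if $I_2<\infty$.
\end{theo}

The formula for $v$ is the stationary form of Fisher's fundamental theorem. For light tails we also have an explicit bound.

\begin{prop}\label{pr:limit}
We have $v\le b+\frac{2}{\alpha N}\log\EE e^{\alpha N(Y_1-b)}$. In particular, $v\le b+\alpha N\sigma^2$ when $\mu=0$.
\end{prop}

\subsection{The fluctuations of the wave}
Let $\PP_\pi$ be the law of the process whose initial condition has law $\pi$.

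\begin{theo}\label{th:clt}
For any $t>0$, $\EE_\pi[m_t^2]$ is finite if and only if $I_3<\infty$. In that case there exists $D\in(0,\infty)$ such that, under every $\PP_\nu$,
\[
\Big(\frac{m_{nt}-vnt}{\sqrt n}\Big)_{t\ge0}\ \Longrightarrow\ \big(\sqrt D\,B_t\big)_{t\ge0}\qquad(n\to\infty)
\]
for the topology of locally uniform convergence, where $B$ is a standard Brownian motion.
\end{theo}

\subsection{Some classical results on which the proofs rely}\label{sec:class}
Besides stochastic calculus and the ergodic theorem, we use the following three facts. The first two are stated for $N=1$.

\medskip\noindent
\textbf{(C1) The neutral process} \cite{EK93}. For $\alpha=0$, the problem \eqref{eq:MP} is well posed among weakly continuous processes with values in the probability measures on $\R$. Its solutions $\QQ_\nu$ form a strong Markov family, and $\EE^{\QQ}_\nu X_t(\phi)=\int\EE\phi(x+Y_t)\,\nu(\dd x)$ for every Borel $\phi\ge0$.

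\medskip\noindent
\textbf{(C2) The lookdown construction} \cite{DK96}. Give the levels $1,2,\dots$ independent initial types of law $\nu$, and let these types move as independent copies of $Y$. For each pair $i<j$, let level $j$ adopt the type of level $i$ at rate $1$. The empirical measures of the first $n$ levels converge to a process of law $\QQ_\nu$. The event $\mathcal C_t$ that all levels at time $t$ descend from level $1$ at time $0$ has the probability that Kingman's coalescent has a single block at time $t$. This probability is positive for $t>0$ and tends to $1$.

\medskip\noindent
\textbf{(C3) The martingale invariance principle} \cite[Theorem 23.1]{Bi68}. The rescaled partial sums of a stationary ergodic sequence of square integrable martingale differences converge to a Brownian motion, whose variance is that of one term.

\section{Outlook}\label{sec:out}

\subsection{Interpretation of the three thresholds}
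Heuristically, mutations of large effect $y$ appear at rate $N\mu(\dd y)$ and escape drift with a probability close to $2\alpha y$. They then sweep almost instantly and move the mean by $y$. The moments $I_1$, $I_2$ and $I_3$ are thus proportional to the rate of large sweeps, to their mean contribution, and to their variance. Our theorems say that interference between sweeps, and sweeps that start from the tail of earlier ones, move none of these thresholds. The thresholds belong to the diffusion limit, since in a finite population the probability $2\alpha y$ is cut off at $1$.

\subsection{Previous estimations}
The works \cite{TLK96, DF07, Ha11, GR12, Fi13, NH13} predict how the speed depends on $N$ for large $N$. Rigorous estimates in that limit exist for the Moran model \cite{YEC10, Ke13, Sc17}, and a related branching Brownian motion is analysed in \cite{RS21}. Our results are of another kind. They hold at fixed $N$, and show that the quantities $v$ and $D$ that one seeks to estimate are well defined. The analogous question for the noisy Fisher--KPP equation was treated at small noise in \cite{MS95}; see \cite{EFHP26} for the fluctuations of pushed fronts. In those models the growth rate is bounded and the deterministic equation already has travelling waves.

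\subsection{What remains open}
We do not describe how $\gamma$, $v$ and $D$ behave as $N\to\infty$, nor the limit law of $m_t$ when $I_3=\infty$. For $\mu=0$, the bound in Proposition \ref{pr:limit} is the speed that small mutations would produce if they fixed independently of each other. It is therefore an exact form of the principle of Hill and Robertson \cite{HR66} that linkage slows adaptation down. We do not know whether the corresponding inequality holds for every $\mu$.

\section*{Proofs}
We use the functions $\phi_n(x):=n\tanh(x/n)$, $n\ge1$. They satisfy $|\phi_n|\le|x|$ and $|\phi_n''|\le1$, and $0\le\phi_n'\uparrow1$ as $n\to\infty$.

Except in Subsection \ref{sec:nec}, we assume that $I_1<\infty$. Replacing $X_t$ by the image of $X_{Nt}$ under $x\mapsto\alpha N(x-bNt)$, we may and do assume that
\[
\alpha=N=1,\qquad b=0 .
\]
This change does not affect the finiteness of the $I_k$. The generator becomes
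\[
A\phi(x)=\frac{\sigma^2}2\phi''(x)+\int\big(\phi(x+y)-\phi(x)-y\phi'(x)\big)\m u(\dd y),
\]
so that $\|A\phi\|_\infty\le C(\|\phi'\|_\infty+\|\phi''\|_\infty)$, and $A\phi\ge0$ when $\phi$ is convex. The letter $C$ denotes constants that depend only on $(\sigma,\mu)$ and may change from line to line. By translation invariance, initial conditions are taken to be centred.

\section{Proof of Theorem \ref{th:ex}}

\subsection{Step 1: necessity of the first moment}\label{sec:nec}
Let $X$ be a solution and $R>\nu(|x|)$, so that $\tau_R>0$. As $\phi_n$ is increasing, $\Cov_r(x,\phi_n)\ge0$. Moreover $A\phi_n(x)\ge-C+\int_{y>1}(\phi_n(x+y)-\phi_n(x))\mu(\dd y)$. Taking expectations in \eqref{eq:MP} at time $1\wedge\tau_R$ gives
\[
\EE\int_0^{1\wedge\tau_R}\!\!\int\!\!\int_{y>1}\big(\phi_n(x+y)-\phi_n(x)\big)\,\mu(\dd y)X_r(\dd x)\,\dd r\le2R+C .
\]
By monotone convergence $I_1\,\EE[1\wedge\tau_R]\le2R+C$. Hence $I_1<\infty$.

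\subsection{Step 2: unbounded test functions}
Under $\QQ_\nu$, (C1) shows that $X_t(\phi)$ is a submartingale for every convex Lipschitz $\phi\ge0$. Doob's inequality for $\phi=(|x|-n)^+$ yields $\sup_{r\le t}X_r((|x|-n)^+)\downarrow0$ almost surely. The neutral process is therefore continuous in $\cP_1$.

We say that the fitness is $f$ when $\Cov_r(x,\phi)$ is replaced by $\Cov_r(f,\phi)$ in \eqref{eq:MP}.

\begin{lem}\label{lem:ext}
Consider a solution with fitness $f=0$ or $f=x$. Then $\int_0^tV_r\,\dd r<\infty$ almost surely for all $t$. Let $\phi$ be either $C^2$ with $\phi',\phi''$ bounded, or convex and Lipschitz. Then
\begin{equation}\label{eq:dec}
\dd X_t(\phi)=\Cov_t(f,\phi)\,\dd t+\dd K_t(\phi)+\dd M_t(\phi),
\end{equation}
where the $M(\phi)$ are continuous local martingales with $\dd\langle M(\phi),M(\psi)\rangle_t=\Cov_t(\phi,\psi)\,\dd t$. In the first case $\dd K_t(\phi)=X_t(A\phi)\,\dd t$. In the second case $K(\phi)$ is continuous and nondecreasing, and
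\begin{equation}\label{eq:flux}
\dd K_t\big((x-a)^+\big)\ge k_a(X_t)\,\dd t,\qquad k_a(\nu):=\int_{x<a}\int(x+y-a)^+\mu(\dd y)\,\nu(\dd x).
\end{equation}
\end{lem}

\begin{proof}
We have $\Cov_t(\phi,\psi)=\frac12\iint(\phi(x)-\phi(x'))(\psi(x)-\psi(x'))X_t(\dd x)X_t(\dd x')$. Hence both $\Var_t(\phi_n)$ and $\Cov_t(x,\phi_n)$ increase to $V_t$, and $|\Cov_t(\phi,\psi)|\le\mathrm{Lip}(\phi)\,\mathrm{Lip}(\psi)V_t$.

Let $R>\nu(|x|)$. If $f=0$, the martingale $M(\phi_n)$ is bounded by $2R+Ct$ up to time $t\wedge\tau_R$, so $\EE\int_0^{t\wedge\tau_R}\Var_r(\phi_n)\,\dd r\le(2R+Ct)^2$. If $f=x$, taking expectations in \eqref{eq:MP} gives $\EE\int_0^{t\wedge\tau_R}\Cov_r(x,\phi_n)\,\dd r\le2R+Ct$. The first claim follows by letting $n\to\infty$, since $\tau_R\uparrow\infty$.

For $\phi$ of the first kind, apply \eqref{eq:MP} to $\phi\circ\phi_n$. The first two derivatives of these functions are uniformly bounded and converge pointwise, so \eqref{eq:dec} follows by dominated convergence.

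For convex $\phi$, apply \eqref{eq:dec} to mollifications $\phi^\delta$ with $\|\phi^\delta-\phi\|_\infty\le\delta$. All the terms other than $K(\phi^\delta)$ converge locally uniformly in probability, hence so does $K(\phi^\delta)$. The limit is nondecreasing because $A\phi^\delta\ge0$. Finally, the jump integrand in $A\phi^\delta(x)$ is nonnegative, and for $\phi=(x-a)^+$ and $x<a$ it tends to $(x+y-a)^+$. Fatou's lemma gives \eqref{eq:flux}.
\end{proof}

In particular, when the fitness is $x$,
\begin{equation}\label{eq:mean}
\dd m_t=V_t\,\dd t+\dd M_t(x),\qquad\dd\langle M(x)\rangle_t=V_t\,\dd t .
\end{equation}
Thus $e^{-2m_t}$ is a positive local martingale, and
\begin{equation}\label{eq:drop}
\text{the probability that $m$ ever reaches $-L$ is at most $e^{-2L}$.}
\end{equation}

\subsection{Step 3: saturation of the fitness and advance of the edge}
We introduce selection by Dawson's Girsanov transform \cite{Da78}. For $f=x$ or $f=x\wedge J=x-(x-J)^+$, define under $\QQ_\nu$
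\[
Z^f_t:=\exp\Big(M_t(f)-\frac12\int_0^t\Var_r(f)\,\dd r\Big),\qquad
\varsigma_n:=\tau_n\wedge\inf\Big\{t:\int_0^tV_r\,\dd r\ge n\Big\}.
\]
By Novikov's criterion, $\PP^{f,n}:=Z^f_{1\wedge\varsigma_n}\cdot\QQ_\nu$ is a probability measure. Under it, \eqref{eq:dec} holds with fitness $f$ up to time $1\wedge\varsigma_n$. For $f=x$ the density is explicit:
\begin{equation}\label{eq:Z}
Z_t:=Z^x_t=\exp\Big(m_t-m_0-\frac12\int_0^tV_r\,\dd r\Big).
\end{equation}

Let $c_A:=\sigma^2/2+2\int(y^2\wedge|y|)\,\mu(\dd y)$. For $L\ge1$, put $\kappa:=40L$, and let $S$ be the subordinator with drift $\kappa/2+c_A$ and jump measure $(1+\kappa)\mathbf 1_{y>1}\,\mu(\dd y)$. With $t_0:=(20+c_A+41I_1)^{-1}$, we have $\EE S_t\le Lt/t_0$. Define
\[
\eps_t(L):=e^{-L}+L^{-1}\EE(S_t-2L)^+,\qquad\eps(L):=\eps_{t_0}(L).
\]
The function $\eps_t(L)$ is nondecreasing in $t$. Its other properties are collected in the next lemma, which is proved in the appendix.

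\begin{lem}\label{lem:eps}
We have $\eps_t(L)\le e^{-L}+t/t_0$, and $\eps(L)\to0$ as $L\to\infty$. If $p\in\{1,2\}$ and $I_{p+1}<\infty$, then $\int_1^\infty L^{p-1}\eps(L)\,\dd L<\infty$.
\end{lem}

For $L\ge1$ and $0<t\le t_0$, consider the stopping time
\[
T=T^{L,t}:=t\wedge\inf\{r\ge0:\ G_{8L}(r)\ge1\text{ or }m_r\le-L\}.
\]
If $T>0$, then for all $r\le T$,
\begin{equation}\label{eq:box}
G_{8L}(r)\le1,\qquad-L\le m_r\le9L,\qquad X_r(|x|)=2G_0(r)-m_r\le19L .
\end{equation}

\begin{prop}\label{pr:edge}
Let $T_n:=T\wedge\varsigma_n$. For all centred $\nu$, $L\ge1$, $t\le t_0$ and $n\ge1$,
\[
\EE^{x,n}\big[G_{8L}(T_n)\wedge1\big]+\PP^{x,n}(m_{T_n}\le-L)\le C\big(\Gamma_L(\nu)\wedge1+\eps_t(L)\big).
\]
\end{prop}

\begin{proof}
The second term is handled by \eqref{eq:drop}. We may assume that $\Gamma_L(\nu)<1$, so that $T>0$. Let $J:=8L$ and $f:=x\wedge J$.

\medskip\noindent\textbf{Step 1: the cost of the saturation.}
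Under $\QQ_\nu$, \eqref{eq:dec} gives $M_{T_n}((x-J)^+)\le G_J(T_n)\le1$. Also $\Var_r(f)\le V_r$. Hence $Z^x_{T_n}\le e\,Z^f_{T_n}$, and it suffices to bound $\EE^{f,n}[G_J(T_n)\wedge1]$. We work under $\PP^{f,n}$ from now on. For $r\le T_n$,
\begin{equation}\label{eq:growth}
f-X_r(f)\le J-m_r+G_J(r)\le10L=\kappa/4 .
\end{equation}

\medskip\noindent\textbf{Step 2: a linear inequality for the edge.}
Let $\chi(z):=(1+e^{-z})^{-1}$ and $\chi_a:=\chi(\cdot-a)$. Put
\[
u_a:=X_r(\chi_a),\qquad h_a:=1-e^{-\kappa u_a}.
\]
Both are decreasing in $a$. The form of $h_a$ is suggested by the classical fixation probability of a beneficial allele. By It\^o's formula, the drift of $h_a$ is
\begin{equation}\label{eq:drifth}
\kappa e^{-\kappa u_a}\Big[\Cov_r(f,\chi_a)-\frac\kappa2\Var_r(\chi_a)+X_r(A\chi_a)\Big].
\end{equation}
By \eqref{eq:growth}, $\Cov_r(f,\chi_a)\le\kappa u_a/4$. Since $\chi^2=\chi-\chi'$, we have $\Var_r(\chi_a)=u_a-u_a^2+\partial_au_a$. The first two terms in \eqref{eq:drifth} thus contribute at most
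\[
\frac{\kappa^2}4e^{-\kappa u_a}u_a(2u_a-1)-\frac\kappa2\partial_ah_a\le h_a-\frac\kappa2\partial_ah_a .
\]
Indeed, the first term on the left is nonpositive if $u_a\le1/2$. Otherwise it is at most $\frac{\kappa^2}4e^{-\kappa/2}\le1-e^{-\kappa/2}\le h_a$, because $\kappa\ge40$.

For the mutation term, the bounds $|\chi''|\le\chi'$ and $\chi'(z+y)\le e^{|y|}\chi'(z)$, together with the monotonicity of $\chi$, give
\[
A\chi(z)\le c_A\chi'(z)+\int_{y>1}\big(\chi(z+y)-\chi(z)\big)\mu(\dd y).
\]
We apply the inequality $w\le(1+w)(1-e^{-w})$ to $w=\kappa(u_{a-y}-u_a)\in[0,\kappa]$, and obtain
\[
\kappa e^{-\kappa u_a}(u_{a-y}-u_a)\le(1+\kappa)(h_{a-y}-h_a).
\]
Altogether, \eqref{eq:drifth} is at most $h_a+\mathcal Sh_a$, where
\[
\mathcal Sh_a:=-\Big(\frac\kappa2+c_A\Big)\partial_ah_a+(1+\kappa)\int_{y>1}(h_{a-y}-h_a)\,\mu(\dd y).
\]
The operator $\mathcal S$ is the generator of $-S$, acting on the variable $a$, and $\mathcal Sh_a\ge0$.

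Let $H(r,a):=\EE^{f,n}[h_a(r\wedge T_n)]$. This function is bounded and Lipschitz in $r$, and it has two bounded derivatives in $a$. Since $h_a+\mathcal Sh_a\ge0$, we have $\partial_rH\le H+\mathcal SH$ in spite of the stopping. Therefore $r\mapsto e^{-r}\EE H(r,a-S_{t-r})$ is nonincreasing on $[0,t]$, which gives
\begin{equation}\label{eq:dom}
\EE^{f,n}[h_a(T_n)]\le e^t\,\EE[h_{a-S_t}(0)].
\end{equation}

\medskip\noindent\textbf{Step 3: back to the overshoot.}
We claim that, for any state,
\begin{equation}\label{eq:Gh}
G_J\wedge1\le\frac1{2L}\int_{4L}^\infty h_a\,\dd a .
\end{equation}
If $\kappa u_J>1$, then $h_a\ge1/2$ on $[4L,8L]$ and the claim holds. Otherwise $h_a\ge\kappa u_a/2$ for $a\ge J$, and the claim follows from $\int_J^\infty\chi_a(x)\,\dd a=\log(1+e^{x-J})\ge(x-J)^+$.

On the other hand, $h_a\le1\wedge\kappa u_a$ and $\log(1+e^{x-2L})\le(x-L)^++e^{-L}$. Hence
\[
\int_{4L}^\infty h_{a-S_t}(0)\,\dd a\le(S_t-2L)^++\kappa\int_{2L}^\infty u_a(0)\,\dd a\le(S_t-2L)^++\kappa\big(\Gamma_L(\nu)+e^{-L}\big).
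\]
We integrate \eqref{eq:dom} over $a\ge4L$ and use \eqref{eq:Gh} to finish the proof.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{th:ex}}
Take $t=t_0$, $L$ such that $\Gamma_L(\nu)<1$, and $n>19L$. By \eqref{eq:mean} and \eqref{eq:box}, $\EE^{x,n}\int_0^{T_n}V_r\,\dd r\le9L$. On the event $\{\varsigma_n\le t_0\}$, there are two cases. If $T<\varsigma_n$, then $G_{8L}(T_n)\ge1$ or $m_{T_n}\le-L$. If not, then $\int_0^{T_n}V_r\,\dd r=n$ by \eqref{eq:box}. Hence
\[
\PP^{x,n}(\varsigma_n\le t_0)\le C\big(\Gamma_L(\nu)+\eps(L)\big)+9L/n .
\]
Letting $n\to\infty$ and then $L\to\infty$, we get $\EE^\QQ_\nu[Z_{t_0};\varsigma_n>t_0]\to1$. So $\EE^\QQ_\nu Z_{t_0}=1$ for every $\nu$. By \eqref{eq:Z}, $Z$ is a positive multiplicative functional, and the Markov property shows that it is a martingale on $[0,\infty)$. The laws $\PP_\nu:=Z_t\cdot\QQ_\nu$ on $\cF_t$ are thus consistent. They are solutions by Girsanov's theorem, and they inherit the strong Markov property.

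Let $\PP'$ be any solution. By Lemma \ref{lem:ext}, $\varsigma_n\uparrow\infty$ under $\PP'$. By \eqref{eq:mean}, $1/Z$ is the stochastic exponential of $-M(x)$. So $Z^{-1}_{t\wedge\varsigma_n}\cdot\PP'$ solves the neutral problem up to time $t\wedge\varsigma_n$. Continuing it with the neutral laws after that time, we see from (C1) that it agrees with $\QQ_\nu$ on $\cF_{t\wedge\varsigma_n}$. Therefore $\PP'=\PP_\nu$. \qed

\medskip
Letting $n\to\infty$ in Proposition \ref{pr:edge}, we record for later use that
\begin{equation}\label{eq:edge}
\EE_\nu\big[G_{8L}(T)\wedge1\big]+\PP_\nu(T<t)\le C\big(\Gamma_L(\nu)\wedge1+\eps_t(L)\big),\qquad\EE_\nu\int_0^TV_r\,\dd r\le9L .
\end{equation}

\section{Proof of Theorem \ref{th:erg}}
The first two steps show that the moments come down from any initial condition. The third one erases the memory of that condition.

\subsection{Step 1: quick halving of the lead}
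The next lemma says that an overshoot far ahead of the mean cannot persist, because it would grow too fast.

\begin{lem}\label{lem:log}
Let $\rho$ be a bounded stopping time with $\EE_\nu\int_0^\rho V_r\,\dd r<\infty$. For every $a\in\R$,
\[
\frac12\,\EE_\nu\int_0^\rho(a-m_r)^+\big(G_a(r)\wedge1\big)\,\dd r\le\EE_\nu\big[\log(1+G_a(\rho));\ \rho>0\big].
\]
\end{lem}

\begin{proof}
Let $g:=(x-a)^+$. Since $x=g+x\wedge a$,
\begin{equation}\label{eq:cov}
\Cov_r(x,g)=\Var_r(g)+G_a(r)\,X_r\big((a-x)^+\big)\ge\Var_r(g)+(a-m_r)^+G_a(r).
\end{equation}
By \eqref{eq:dec}, the drift of $\log(1+G_a)$ is at least
\[
\frac{\Var_r(g)+(a-m_r)^+G_a}{1+G_a}-\frac{\Var_r(g)}{2(1+G_a)^2}\ge\frac12(a-m_r)^+(G_a\wedge1).
\]
The martingale part, stopped at $\rho$, is square integrable, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:half}
For every $\nu$ and every $L\ge t_0^{-4}$,
\[
\PP_\nu\Big(\Gamma_{L/2}(X_r)>(L/2)^{-1/4}\text{ for all }r\le L^{-1/4}\Big)\le C\big(\Gamma_L(\nu)+L^{-1/4}\big).
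\]
\end{lem}

\begin{proof}
Call this event $\mathcal B$. We may assume that $\Gamma_L(\nu)<1$. Take $t=L^{-1/4}$ and $T=T^{L,t}$. By \eqref{eq:edge} and Lemma \ref{lem:eps}, $\PP_\nu(T<t)\le C(\Gamma_L(\nu)+L^{-1/4})$.

Let $\Lambda$ be the set of the $45$ multiples of $L/4$ in $[-L,10L]$. By \eqref{eq:box}, $G_a(T)\le1+9L$ for $a\in\Lambda$, and for each $r\le T$ some $a\in\Lambda$ lies in $[m_r+L/4,m_r+L/2]$. On $\mathcal B$, this $a$ satisfies $G_a(r)\ge\Gamma_{L/2}(X_r)\ge L^{-1/4}$. On $\mathcal B\cap\{T=t\}$ we thus have
\[
\sum_{a\in\Lambda}\int_0^T(a-m_r)^+(G_a(r)\wedge1)\,\dd r\ge L^{-1/4}\cdot\frac L4\cdot L^{-1/4}.
\]
Lemma \ref{lem:log} gives $\PP_\nu(\mathcal B,\,T=t)\le360\,L^{-1/2}\log(2+9L)\le CL^{-1/4}$.
\end{proof}

\subsection{Step 2: descent from any initial condition}
\begin{prop}\label{pr:desc}
For every $t\in(0,t_0]$, the quantity $\omega_t(L):=\sup_\nu\EE_\nu[\Gamma_L(X_t)\wedge1]$ tends to $0$ as $L\to\infty$.
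\end{prop}

\begin{proof}
Let $\ell$ satisfy $6\ell^{-1/4}\le t$, and let $L_k:=2^k\ell$. Given $\nu$, choose $K\ge1$ such that $\Gamma_{L_K}(\nu)\le\ell^{-1/4}$. We apply Lemma \ref{lem:half} successively with $L=L_K,L_{K-1},\dots,L_1$. After the stage with $L=L_k$, we restart, by the strong Markov property, at the first time when $\Gamma_{L_{k-1}}\le L_{k-1}^{-1/4}$. The total duration is at most $\sum_{k\ge1}L_k^{-1/4}\le6\ell^{-1/4}$. The total probability of failure is at most $C\ell^{-1/4}+C\sum_{k\ge1}L_k^{-1/4}\le C\ell^{-1/4}$.

Outside an event of probability $C\ell^{-1/4}$, there is thus a stopping time $\rho\le t$ with $\Gamma_\ell(X_\rho)\le\ell^{-1/4}$. We apply \eqref{eq:edge} from time $\rho$, with $L=\ell$ and horizon $t-\rho$. If the corresponding stopping time equals the horizon, then $m_t\ge m_\rho-\ell$, so that $\Gamma_{9\ell}(X_t)\le G_{m_\rho+8\ell}(t)$. Hence
\[
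\omega_t(9\ell)\le C\big(\ell^{-1/4}+\eps(\ell)\big),
\]
which tends to $0$ by Lemma \ref{lem:eps}.
\end{proof}

\subsection{Step 3: mixing estimate}
We now remove selection altogether, and treat the descendants of all initial levels but the first as one block. For $\alpha=0$, the coupling that results from the extinction of this block is the one of \cite{CH23}.

\begin{lem}\label{lem:mix}
For every $R$ there exists $c>0$ such that $\|\bar P_1(\nu,\cdot)-\bar P_1(\nu',\cdot)\|\le1-c$ for all centred $\nu,\nu'$ with $\nu(|x|)\le R$ and $\nu'(|x|)\le R$.
\end{lem}

\begin{proof}
Let $p_1>0$ be the probability of the event $\mathcal C_1$ of (C2). For $R'>R$, Doob's inequality and the fact that $m=M(x)$ under $\QQ_\nu$ give
\[
\QQ_\nu(\tau_{R'}\le1)\le\frac{R+\EE|Y_1|}{R'},\qquad\EE^\QQ_\nu\int_0^{1\wedge\tau_{R'}}V_r\,\dd r\le R'^2 .
\]
In view of \eqref{eq:Z}, there is $\eta=\eta(R)>0$ such that $\QQ_\nu(Z_1<\eta)\le p_1/4$, and the same holds for $\nu'$.

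Construct neutral processes $X$ and $X'$ from $\nu$ and $\nu'$ with the same lookdown events and the same mutation increments. On $\mathcal C_1$, the type of each level at time $1$ is the initial type of level $1$ plus a quantity that is common to the two systems. So $\bar X_1=\bar X'_1$ on $\mathcal C_1$. The event $\mathcal G:=\mathcal C_1\cap\{Z_1\ge\eta\}\cap\{Z'_1\ge\eta\}$ has probability at least $p_1/2$. Both $\bar P_1(\nu,\cdot)$ and $\bar P_1(\nu',\cdot)$ dominate the measure $\eta\,\mathbb P(\bar X_1\in\cdot\,;\mathcal G)$, where $\mathbb P$ is the law of this construction. We can take $c=\eta p_1/2$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{th:erg}}
For any $\nu$ and $L$, we have $\bar\nu(|x|)=2\Gamma_0(\nu)\le2L+2\Gamma_L(\nu)$. By Proposition \ref{pr:desc}, there is therefore $R$ such that $\PP_\nu(\bar X_{t_0}(|x|)\le R)\ge1/2$ for all $\nu$. With Lemma \ref{lem:mix} and the Markov property, we get
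\[
\|\bar P_{t_0+1}(\nu,\cdot)-\bar P_{t_0+1}(\nu',\cdot)\|\le1-c/4\qquad\text{for all centred }\nu,\nu' .
\]
So $\bar P_{t_0+1}$ is a strict contraction on probability measures for the total variation distance. Its unique fixed point $\pi$ is invariant under every $\bar P_t$, because the kernels commute. The exponential bound follows by iteration. \qed

\section{Proof of Theorems \ref{th:speed} and \ref{th:clt}}
Under $\PP_\pi$ we have $m_0=0$. The centred process, jointly with the increments of $m$, is stationary, and it is mixing by Theorem \ref{th:erg}. We set $q(L):=\pi(\Gamma_L\wedge1)$.

\subsection{Step 1: law of large numbers}\label{sec:lln}
By the ergodic theorem, $t^{-1}\int_0^tV_r\,\dd r\to\pi(V)\in[0,\infty]$ almost surely under $\PP_\pi$. This event is invariant under time shifts, since $V$ is locally integrable. By Theorem \ref{th:erg}, it has probability one under every $\PP_\nu$.

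As $Y$ is not deterministic, levels $1$ and $2$ in (C2) have different types at time $1$ with positive probability. Hence $\QQ_\nu(V_1>0)>0$, and so $\PP_\nu(V_1>0)>0$, for every $\nu$. It follows that $\pi(V)>0$.

By \eqref{eq:mean}, $M(x)$ is a Brownian motion run with the clock $\int_0^tV_r\,\dd r$, which tends to infinity. Therefore
\begin{equation}\label{eq:lln}
m_t/t\longrightarrow\pi(V)\qquad\PP_\nu\text{-almost surely, for every }\nu .
\end{equation}
We also note that, for any $t>0$,
\begin{equation}\label{eq:equiv}
\EE_\pi|m_t|<\infty\iff\pi(V)<\infty .
\end{equation}
The direct implication follows from \eqref{eq:lln} and the ergodic theorem for the increments of $m$. The converse follows from \eqref{eq:mean}, which also gives $\EE_\pi m_t=t\,\pi(V)$.

\subsection{Step 2: moments of the displacement}
\begin{prop}\label{pr:suff}
Let $p\in\{1,2\}$. If $I_{p+1}<\infty$, then $\EE_\pi\sup_{r\le t}|m_r|^p<\infty$ for every $t$.
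\end{prop}

\begin{proof}
By stationarity, it suffices to take $t=t_0$. Let $T=T^{L,t_0}$ and $\delta(L):=q(L)+\eps(L)$. Integrating \eqref{eq:edge} with respect to $\pi$ gives
\begin{equation}\label{eq:edgepi}
\EE_\pi[G_{8L}(T)\wedge1]+\PP_\pi(T<t_0)\le C\delta(L).
\end{equation}
We split the integral in $t_0\,q(17L)=\EE_\pi\int_0^{t_0}(\Gamma_{17L}(X_r)\wedge1)\,\dd r$ at time $T$.

For $r<T$, \eqref{eq:box} gives $\Gamma_{17L}(X_r)\le G_{16L}(r)$ and $16L-m_r\ge7L$. By Lemma \ref{lem:log} with $a=16L$, the first part is at most $\frac2{7L}\EE_\pi[G_{8L}(T)\wedge1]$.

By the strong Markov property, the second part is at most $\PP_\pi(T<t_0)\,\omega(17L)$, where
\[
\omega(L):=\sup_\nu\EE_\nu\int_0^{t_0}(\Gamma_L(X_r)\wedge1)\,\dd r .
\]
For each $s\in(0,t_0]$, the Markov property at time $r-s$ shows that $\omega(L)\le s+t_0\,\omega_s(L)$. So $\omega(L)\to0$ by Proposition \ref{pr:desc}.

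Together with \eqref{eq:edgepi}, this proves that $q(17L)=o(\delta(L))$. We can thus fix $L_*\ge1$ such that $q(17L)\le\frac12\,17^{-p}\delta(L)$ for $L\ge L_*$. Let $F(R):=\int_{L_*}^RL^{p-1}q(L)\,\dd L$, which is finite. A change of variable gives
\[
F(R)\le F(17R)\le F(17L_*)+\frac12F(R)+\frac12\int_1^\infty L^{p-1}\eps(L)\,\dd L .
\]
By Lemma \ref{lem:eps}, $F$ is bounded, so $\int_1^\infty L^{p-1}\delta(L)\,\dd L<\infty$. Finally, \eqref{eq:box} and \eqref{eq:edgepi} give $\PP_\pi(\sup_{r\le t_0}|m_r|>9L)\le C\delta(L)$.
\end{proof}

\subsection{Step 3: necessity of the moment conditions}
\begin{prop}\label{pr:nec}
Let $p\in\{1,2\}$ and $t>0$. If $\EE_\pi|m_t|^p<\infty$, then $I_{p+1}<\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:equiv}, $\pi(V)<\infty$. The local martingales in \eqref{eq:dec} are then martingales under $\PP_\pi$, and both $m$ and $G_a$ are submartingales. We first show that
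\begin{equation}\label{eq:qint}
\int_0^\infty L^{p-1}q(L)\,\dd L<\infty .
\end{equation}
For $p=1$, this holds because $\int_0^\infty\Gamma_L\,\dd L\le V/2$. For $p=2$, let $\rho:=t\wedge\inf\{r:|m_r|\ge L\}$. Before time $\rho$, we have $\Gamma_{3L}(X_r)\le G_{2L}(r)$ and $2L-m_r\ge L$. Lemma \ref{lem:log} and the submartingale property give
\[
t\,q(3L)\le t\,\PP_\pi\Big(\sup_{r\le t}|m_r|\ge L\Big)+\frac2L\,\EE_\pi G_{2L}(t).
\]
We multiply by $L$ and integrate. The first term is integrable, by Doob's inequality for $m^+$ and by \eqref{eq:drop}. For the second, $\int_0^\infty G_{2L}(t)\,\dd L\le(m_t^2+V_t)/4$. This proves \eqref{eq:qint}.

Next, by \eqref{eq:dec} and \eqref{eq:cov}, the finite variation part of $1-e^{-G_a}$ increases at least as fast as $\int e^{-G_a}\,\dd K((x-a)^+)$. With \eqref{eq:flux}, we obtain
\[
\EE_\pi\int_0^t\int_0^\infty a^{p-1}e^{-G_a(r)}k_a(X_r)\,\dd a\,\dd r\le\EE_\pi\int_0^\infty a^{p-1}(G_a(t)\wedge1)\,\dd a .
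\]
For $a\ge2m_t^+$, we have $G_a(t)\le\Gamma_{a/2}(X_t)$. The right-hand side is thus finite, by \eqref{eq:qint} and the assumption. Hence the integral over $a$ on the left is finite for at least one state $X_r\in\cP_1$. For that state, choose $a_0>0$ with $G_{a_0}(r)\le1$ and $X_r([-a_0,a_0))\ge1/2$. Then
\[
\int_{a_0}^\infty a^{p-1}\int(y-a_0-a)^+\mu(\dd y)\,\dd a<\infty,
\]
which implies $I_{p+1}<\infty$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{th:speed}}
Subsection \ref{sec:lln} gives the convergence, with $v=\pi(V)>0$. By \eqref{eq:equiv} and Propositions \ref{pr:suff} and \ref{pr:nec} with $p=1$, $v$ is finite if and only if $I_2<\infty$. Undoing the normalisation yields $v=b+\alpha\pi(V)$. \qed

\subsection{Concluding the proof of Theorem \ref{th:clt}}
The first assertion is given by Propositions \ref{pr:suff} and \ref{pr:nec} with $p=2$. Assume now that $I_3<\infty$. We use Gordin's martingale approximation \cite{Go69}.

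The function $g(\nu):=\EE_\nu m_1-v$ belongs to $L^2(\pi)$ and has mean zero. The operator $\bar P_n-\pi$ has norm at most $2$ on $L^1(\pi)$, and at most $Ce^{-\gamma n}$ on $L^\infty(\pi)$. By interpolation, $\Psi:=\sum_{n\ge0}\bar P_ng$ converges in $L^2(\pi)$. We fix an everywhere finite Borel version of $\Psi$. Under $\PP_\pi$, the variables
\[
\xi_n:=m_{n+1}-m_n-v+\Psi(\bar X_{n+1})-\Psi(\bar X_n)
\]
form a stationary ergodic sequence of square integrable martingale differences. The sequences $\Psi(\bar X_k)$ and $\sup_{r\le1}|m_{k+r}-m_k|$ are stationary and square integrable, so their maxima over $k\le n$ are $o(\sqrt n)$. By (C3), the invariance principle holds under $\PP_\pi$ with $D=\EE_\pi\xi_0^2$.

Under $\PP_\nu$, the law of $(m_{s+t}-m_s)_{t\ge0}$ is within $Ce^{-\gamma s}$ of the stationary one in total variation. The initial interval $[0,s]$ disappears in the scaling limit. Letting $n\to\infty$ and then $s\to\infty$ gives the result under $\PP_\nu$.

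It remains to show that $D>0$. If $D=0$, then for every $n$
\[
m_n-nv=\Psi(\bar X_0)-\Psi(\bar X_n)
\]
almost surely under $\PP_\pi$. By Theorem \ref{th:ex}, this also holds under $\QQ_\pi:=\int\QQ_\nu\,\pi(\dd\nu)$. The coupling in Lemma \ref{lem:mix} shows that the laws of $\bar X_n$ under any two neutral processes are within $1-\mathbb P(\mathcal C_n)$ of each other. The law of $\bar X_n$ under $\QQ_\pi$ therefore converges in total variation, and $\Psi(\bar X_n)$ is tight. Hence $m_n/n\to v$ in $\QQ_\pi$-probability. But (C1) gives $\EE^\QQ_\nu|m_n|\le\nu(|x|)+\EE|Y_n|=o(n)$ for each $\nu$. So $v=0$, which contradicts Theorem \ref{th:speed}. \qed

\section{Proof of Proposition \ref{pr:limit}}
We use the entropy inequality. Start from $\delta_0$, let $\rho:=t\wedge\varsigma_n$, and put $W:=\EE_{\delta_0}\int_0^\rho V_r\,\dd r$. By \eqref{eq:Z}, $m_\rho-\log Z_\rho=\frac12\int_0^\rho V_r\,\dd r$. We apply Jensen's inequality twice, then the strong Markov property and (C1):
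\[
\frac W2\le\log\EE_{\delta_0}\big[e^{m_\rho}/Z_\rho\big]=\log\EE^\QQ_{\delta_0}e^{m_\rho}\le\log\EE^\QQ_{\delta_0}X_\rho(e^x)\le t\log\EE e^{Y_1}.
\]
The last step uses $\EE e^{Y_1}\ge1$. Letting $n\to\infty$ and then $t\to\infty$, Fatou's lemma and Subsection \ref{sec:lln} give $\pi(V)\le2\log\EE e^{Y_1}$. This is the stated bound in the normalised units. \qed

\appendix
\section*{Appendix}
\section{Estimates on the subordinator}
We prove Lemma \ref{lem:eps}. The first bound follows from $\EE S_t\le Lt/t_0$. The jump part of $S_{t_0}$ is a fixed integrable compound Poisson process, observed at time $(1+40L)t_0$. By the law of large numbers in $L^1$, $S_{t_0}/L$ converges in $L^1$ to a constant that is at most $1$. Hence $\eps(L)\to0$.

Assume now that $I_{p+1}<\infty$, so that $I_2<\infty$, and let $L\ge2$. Write $S_{t_0}=S'+S''$, where $S''$ collects the jumps larger than $L/10$. Then
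\[
\int_2^\infty L^{p-2}\,\EE S''\,\dd L\le C\int_2^\infty L^{p-1}\int_{y>1\vee(L/10)}y\,\mu(\dd y)\,\dd L\le CI_{p+1}.
\]
With $\lambda:=5L^{-1}\log L$, we have
\[
\log\EE e^{\lambda(S'-\EE S')}\le CL\lambda^2e^{\lambda L/10}I_2=25\,CI_2\,L^{-1/2}(\log L)^2,
\]
which is bounded in $L$. As $\EE S'\le L$, it follows that $\EE(S'-2L)^+\le C\lambda^{-1}e^{-\lambda L}\le CL^{-4}$. We conclude with $(S_{t_0}-2L)^+\le(S'-2L)^++S''$. \qed

\end{document}
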